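\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[A short proof of Kelly's conjectures]
{A short proof of Kelly's conjectures for odd electorates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 91B12; Secondary 60C05, 91B14}
\keywords{Condorcet winner, Kelly's conjectures, impartial culture, integration by parts}

\begin{abstract}
Write $C(m,n)$ for the probability that $n$ independent uniformly random rankings of $m$ alternatives admit a Condorcet winner.
Kim and Shin recently confirmed Kelly's conjectures for odd $n$: outside the trivial cases, $C(m,n)$ drops strictly when $n$ increases by two or $m$ increases by one.
We give a shorter proof.
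Both inequalities follow by substituting explicit rational functions into one integration by parts formula on the unit cube, which turns each difference into the integral of a positive function.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider an election in which $n$ voters rank $m$ alternatives, the rankings being independent and uniformly distributed (impartial culture).
One alternative \emph{beats} another if more than $n/2$ voters rank it higher, and a \emph{Condorcet winner} is an alternative that beats all the others.
We write $C(m,n)$ for the probability that the election has such a winner, which is then unique.
This probability can be less than $1$, because the relation ``beats'' can have cycles; this is Condorcet's paradox.

The idea that winners grow rarer as alternatives are added goes back to Black \cite{Black1948}.
Kelly \cite{Kelly1974} made precise conjectures of monotonicity in $m$ and in $n$.
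For odd $n$, Fishburn, Gehrlein, and Maskin \cite{FGM1979} settled some cases of them, including monotonicity in $m$ for $n=3$ and in $n$ for $m\in\{3,4\}$.
The book \cite{Gehrlein2006} surveys the subject.
Both conjectures were proved for all odd $n$ by Kim and Shin \cite{KS2026}, in the following form.
The excluded cases are those in which $C(2,n)=C(m,1)=1$ forces equality.

\begin{theorem}\label{thm01}
If $m\ge3$ and $n\ge1$ is odd, then $C(m,n)>C(m,n+2)$.
\end{theorem}

\begin{theorem}\label{thm02}
If $m\ge2$ and $n\ge3$ is odd, then $C(m,n)>C(m+1,n)$.
\end{theorem}

The purpose of this note is to prove these theorems more simply.
Like \cite{KS2026}, we first write each difference as an integral over a cube of even dimension.
There, the sign of the integrals is found by passing to log-odds coordinates.
The argument needs a Jacobian and an integrability estimate, two monotonicity properties along implicitly defined level curves, the differentiability and monotonicity of a family of auxiliary integrals, and a cutoff at infinity.
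We replace all of this by the observation that
\[
\int_{(0,1)^N}\frac{\partial}{\partial u_i}\bigl(u_i(1-u_i)F\bigr)\,d\vec u=0
\]
for every bounded rational function $F$.
One choice of test functions for each theorem makes the integrand pointwise positive; see \eqref{eq:formula2} and \eqref{eq:formula1}.
The only result we quote without proof is Newton's inequality.

Our debt to \cite{KS2026} is substantial.
The even collection of voters, the reflection in Section~\ref{sec3}, the reduction to $\Delta_k$, and the polynomial $b$ in Section~\ref{sec4} are taken from that paper.
The test functions are modeled on its two deformations: shifting all log-odds together, and spreading them while the majority probability stays fixed.
What is new is that both can be carried out by a direct computation on the cube.

Section~\ref{sec2} sets up the formula.
It is applied to Theorem~\ref{thm02} in Section~\ref{sec3} and to Theorem~\ref{thm01} in Section~\ref{sec4}.

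\section{Preliminaries}\label{sec2}

\subsection{Integral representation of $C(m,n)$}
For $\vec u\in(0,1)^n$, let $W_n(\vec u)$ be the probability that more than half of $n$ independent trials succeed, when trial $i$ succeeds with probability $u_i$.
The next formula is known; see \cite{MB2002, Sauermann2022, KS2026}.

\begin{lemma}\label{lem:rep}
We have $C(m,n)=m\int_{(0,1)^n}W_n(\vec u)^{m-1}\,d\vec u$.
\end{lemma}

\begin{proof}
Generate the rankings by letting every voter give every alternative an independent uniform score in $(0,1)$.
Given that alternative $1$ receives the scores $u_1,\ldots,u_n$, it beats its $m-1$ rivals independently, each with probability $W_n(\vec u)$.
So the integral is the probability that alternative $1$ is the winner, which by symmetry and uniqueness is $C(m,n)/m$.
\end{proof}

\subsection{Identities for majority and tie probabilities}
From now on $N=2r\ge2$ is even and $Q=(0,1)^N$.
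Sums over $i$ or $j$ run from $1$ to $N$.
Given $\vec u\in Q$, take independent Bernoulli variables $X_i$ with means $u_i$, let $S=\sum_i X_i$, and put
\begin{gather*}
w=\mathbb P(S>r),\qquad \tau=\mathbb P(S=r),\qquad z_i=\mathbb P(X_i=0\mid S=r),\\
q_i=u_iz_i,\qquad \sigma=\sum_i q_i.
\end{gather*}
These are positive rational functions on $Q$, and $w<1$, $z_i<1$.

An extra trial changes the verdict only in a tie.
Deleting trial $i$ leaves a majority exactly when $S>r$, or when $S=r$ and $X_i=0$.
Hence
\begin{equation}\label{eq:addremove}
W_{N+1}(\vec u,v)=w+\tau v,\qquad W_{N-1}\bigl((u_j)_{j\ne i}\bigr)=w+\tau z_i.
\end{equation}
In a tie, exactly $r$ of the variables vanish, so
\begin{equation}\label{eq:sum}
\sum_i(2z_i-1)=0.
\end{equation}
We differentiate with the operators
\[
D_i=u_i(1-u_i)\frac{\partial}{\partial u_i},\qquad D=\sum_i D_i.
\]

\begin{lemma}\label{lem:der}
For each $i$,
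\begin{gather}
D_iw=\tau q_i,\qquad D_i\tau=\tau(1-z_i-u_i),\label{eq:der1}\\
D_iz_i=-z_i(1-z_i),\qquad Dz_i=0,\qquad Dq_i=(1-u_i)q_i.\label{eq:der2}
\end{gather}
Moreover,
\begin{equation}\label{eq:bound}
w(1-w)\le\tau\sigma\qquad\text{and}\qquad\sigma\le r.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $w=\mathbb P(S-X_i>r)+u_i\mathbb P(S-X_i=r)$ gives
\[
D_iw=u_i(1-u_i)\,\mathbb P(S-X_i=r)=u_i\tau z_i.
\]
Next, every event $A$ determined by $X_1,\ldots,X_N$ satisfies
\begin{equation}\label{eq:score}
D_i\mathbb P(A)=\mathbb E\bigl[(X_i-u_i)\mathbf 1_A\bigr],
\end{equation}
since this holds when $A$ is a single outcome.
The choice $A=\{S=r\}$ completes \eqref{eq:der1} and shows that $D\log\tau=r-\sum_ju_j$.
The choice $A=\{S=r,\ X_i=0\}$ gives
\[
D_i\log(\tau z_i)=-u_i,\qquad D\log(\tau z_i)=r-\sum_ju_j.
\]
Subtracting the corresponding derivatives of $\log\tau$ yields the first two identities in \eqref{eq:der2}, and the third follows from the second.

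Finally, $\sigma\le\sum_iz_i=r$, and \eqref{eq:score} with $A=\{S>r\}$ gives
\begin{align*}
\tau\sigma=Dw&=\operatorname{Cov}\bigl(S,\mathbf 1_{\{S>r\}}\bigr)\\
&=w(1-w)\bigl(\mathbb E[S\mid S>r]-\mathbb E[S\mid S\le r]\bigr)\ge w(1-w).\qedhere
\end{align*}
\end{proof}

The last inequality is a case of the Moore--Shannon inequality of reliability theory \cite{MS1956, EP1963}.

\subsection{Integration by parts on the cube}
Define
\[
L_iF=\frac{\partial}{\partial u_i}\bigl(u_i(1-u_i)F\bigr)=D_iF+(1-2u_i)F.
\]
By the formula for $D_i\tau$, this can be rewritten as
\begin{equation}\label{eq:L}
L_iF=\tau^{-2}D_i(\tau^2F)+(2z_i-1)F.
\end{equation}

\begin{lemma}\label{lem:ibp}
If $F$ is a bounded rational function with no poles in $Q$, then $L_iF$ is integrable and $\int_Q L_iF\,d\vec u=0$.
\end{lemma}

\begin{proof}
On each line parallel to the $i$-th axis, $u_i(1-u_i)F$ is a rational function of $u_i$ whose degree is bounded independently of the line.
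It thus has a bounded number of intervals of monotonicity, and so a uniformly bounded total variation on $(0,1)$.
Hence $L_iF$ is integrable.
As $u_i(1-u_i)F$ tends to $0$ at both endpoints, Fubini's theorem shows that the integral vanishes.
\end{proof}

\section{Proof of Theorem~\ref{thm02}}\label{sec3}

Take $N=n-1$ and $g(y)=y^m(1-y)$.
Since $g'(y)=my^{m-1}-(m+1)y^m$, Lemma~\ref{lem:rep} and \eqref{eq:addremove} give
\[
C(m,n)-C(m+1,n)=\int_Q\int_0^1g'(w+\tau v)\,dv\,d\vec u=\int_Q\frac{g(w+\tau)-g(w)}{\tau}\,d\vec u.
\]
The reflection $\vec u\mapsto(1-u_1,\ldots,1-u_N)$ exchanges the laws of $S$ and $N-S$, so it fixes $\tau$ and turns $w+\tau$ into $1-w$.
Both $g(w)/\tau$ and $g(1-w)/\tau$ are bounded, by \eqref{eq:bound}.
We may therefore split the integral and reflect its first term, which gives
\begin{equation}\label{eq:reduce2}
C(m,n)-C(m+1,n)=\int_Q\frac{\Phi'(w)}{\tau}\,d\vec u,
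\end{equation}
where $\Phi$ is the polynomial with $\Phi(0)=0$ and
\[
\Phi'(y)=g(1-y)-g(y)=y(1-y)\bigl((1-y)^{m-1}-y^{m-1}\bigr).
\]
This polynomial is symmetric about $1/2$, increases strictly on $(0,1/2)$, and has double zeros at $0$ and $1$.
Thus $0<\Phi(y)\le Ky^2(1-y)^2$ on $(0,1)$ for some constant $K$.

Now let $F=\Phi(w)/(\tau^2\sigma)$.
By \eqref{eq:bound} we have $0<F\le K\sigma\le Kr$, so Lemma~\ref{lem:ibp} applies.
From \eqref{eq:L}, \eqref{eq:sum}, and $Dw=\tau\sigma$, we get
\[
\sum_iL_iF=\frac1{\tau^2}\,D\biggl(\frac{\Phi(w)}{\sigma}\biggr)=\frac{\Phi'(w)}{\tau}-\frac{\Phi(w)\,D\sigma}{(\tau\sigma)^2}.
\]
The left side integrates to zero, and $D\sigma=\sum_i(1-u_i)q_i$ by \eqref{eq:der2}.
So \eqref{eq:reduce2} becomes
\begin{equation}\label{eq:formula2}
C(m,n)-C(m+1,n)=\int_Q\frac{\Phi(w)}{(\tau\sigma)^2}\sum_i(1-u_i)q_i\,d\vec u>0.
\end{equation}
This proves the theorem.\qed

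\section{Proof of Theorem~\ref{thm01}}\label{sec4}

\subsection{Reduction to $\Delta_k$}
Take $N=n+1$.
By Lemma~\ref{lem:rep} and \eqref{eq:addremove}, for any $i$,
\[
\frac{C(m,n)}m=\int_Q(w+\tau z_i)^{m-1}\,d\vec u,\qquad
\frac{C(m,n+2)}m=\int_Q\int_0^1(w+\tau v)^{m-1}\,dv\,d\vec u.
\]
Average the first formula over $i$, subtract the second, and expand the powers.
The result is
\begin{equation}\label{eq:reduce1}
C(m,n)-C(m,n+2)=m\sum_{k=0}^{m-1}\binom{m-1}{k}\Delta_k,
\end{equation}
where
\[
\Delta_k=\int_Q\tau^kw^{m-1-k}\biggl(\frac1N\sum_iz_i^k-\frac1{k+1}\biggr)\,d\vec u.
\]
Clearly $\Delta_0=0$, and $\Delta_1=0$ by \eqref{eq:sum}.

\subsection{Ordering of the voters}
Let
\[
\rho_i=\frac{\mathbb P(S-X_i=r-1)}{\mathbb P(S-X_i=r)}>0.
\]
Since $\tau(1-z_i)=u_i\mathbb P(S-X_i=r-1)$ and $\tau z_i=(1-u_i)\mathbb P(S-X_i=r)$, we have
\begin{equation}\label{eq:rho}
\frac{1-z_i}{z_i}=\frac{u_i}{1-u_i}\,\rho_i,\qquad\text{and hence}\qquad 1-z_i-u_i=q_i(\rho_i-1).
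\end{equation}
We use Newton's inequality in its weak form \cite[Section 2.22]{HLP1952}: the elementary symmetric functions of finitely many positive numbers satisfy $e_{h-1}e_{h+1}\le e_h^2$ for every integer $h$, with $e_0=1$ and $e_h=0$ for $h$ out of range.

\begin{lemma}\label{lem:order}
If $u_i<u_j$, then $\rho_i\le\rho_j$ and $z_i>z_j$.
\end{lemma}

\begin{proof}
Let $p_h=\mathbb P(S-X_i-X_j=h)$, and note that $p_{r-1}>0$.
Up to a factor independent of $h$, the number $p_h$ is the $h$-th elementary symmetric function of the odds $u_t/(1-u_t)$, $t\ne i,j$.
So $p_{r-2}p_r\le p_{r-1}^2$.
Conditioning on one variable shows that $\rho_i=R(u_j)$ and $\rho_j=R(u_i)$, where
\[
R(x)=\frac{xp_{r-2}+(1-x)p_{r-1}}{xp_{r-1}+(1-x)p_r},\qquad
R'(x)=\frac{p_{r-2}p_r-p_{r-1}^2}{(xp_{r-1}+(1-x)p_r)^2}\le0
\]
for $0<x<1$.
Thus $\rho_i\le\rho_j$, and the first identity in \eqref{eq:rho} then gives $z_i>z_j$.
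\end{proof}

\subsection{Positivity of $\Delta_k$}

\begin{lemma}\label{lem:pos}
Let $2\le k\le m-1$, and set
\[
b(z)=1+z+\cdots+z^{k-1},\qquad b_i=b(z_i),\qquad c_i=(k+2)\rho_i+\frac{u_i}{\sigma}.
\]
Then
\begin{equation}\label{eq:formula1}
N(k+1)\Delta_k=\int_Q\frac{\tau^kw^{m-1-k}}{\sigma}\sum_{i<j}q_iq_j(b_i-b_j)(c_j-c_i)\,d\vec u>0.
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=m-1-k$ and $G=\tau^kw^\ell$.
Center the $b_i$ with respect to the weights $q_i$ by putting
\[
\eta=\frac1\sigma\sum_jq_jb_j,\qquad\beta_i=b_i-\eta,
\]
so that
\begin{equation}\label{eq:center}
\sum_iq_i\beta_i=0.
\end{equation}
Our test functions are $G\beta_i$.
They are rational, have no poles in $Q$, and are at most $k$ in absolute value.
By \eqref{eq:L} and \eqref{eq:sum},
\[
\frac1G\sum_iL_i(G\beta_i)=\sum_i\bigl(D_ib_i+(2z_i-1)b_i\bigr)-D\eta+\sum_i\beta_iD_i\log(\tau^{k+2}w^\ell).
\]
We evaluate the three terms on the right in turn.

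First, $D_iz_i=-z_i(1-z_i)$ and $z(1-z)b(z)=z-z^{k+1}$, so
\[
D_ib_i+(2z_i-1)b_i=-\frac{d}{dz}\bigl(z(1-z)b(z)\bigr)\Big|_{z=z_i}=(k+1)z_i^k-1.
\]
Second, apply $D$ to \eqref{eq:center}.
By \eqref{eq:der2} we have $Db_i=0$ and $Dq_i=(1-u_i)q_i$, so $\sum_i(1-u_i)q_i\beta_i=\sigma D\eta$.
Using \eqref{eq:center} again,
\[
-D\eta=\frac1\sigma\sum_iq_i\beta_iu_i.
\]
Third, \eqref{eq:der1} and \eqref{eq:rho} give
\[
D_i\log(\tau^{k+2}w^\ell)=q_i\Bigl((k+2)(\rho_i-1)+\frac{\ell\tau}{w}\Bigr).
\]
The parts of the bracket that do not depend on $i$ are removed by \eqref{eq:center}, so the third term equals $(k+2)\sum_iq_i\beta_i\rho_i$.

Altogether,
\[
\sum_iL_i(G\beta_i)=G\sum_i\bigl((k+1)z_i^k-1\bigr)+G\sum_iq_i\beta_ic_i.
\]
The left side integrates to zero by Lemma~\ref{lem:ibp}.
The first term on the right is bounded and integrates to $N(k+1)\Delta_k$.
Hence the last term is integrable, with integral $-N(k+1)\Delta_k$.
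Pairing indices, as in the usual proof of Chebyshev's sum inequality, we find
\[
-\sum_iq_i\beta_ic_i=\frac1\sigma\sum_{i,j}q_iq_j(b_j-b_i)c_i=\frac1\sigma\sum_{i<j}q_iq_j(b_i-b_j)(c_j-c_i),
\]
which proves the equality in \eqref{eq:formula1}.

Since $k\ge2$, the polynomial $b$ is strictly increasing on $(0,1)$.
By Lemma~\ref{lem:order}, $u_i<u_j$ therefore implies $b_i>b_j$ and $c_i<c_j$.
The product $(b_i-b_j)(c_j-c_i)$ is symmetric in $i$ and $j$, so it is positive whenever $u_i\ne u_j$.
The integrand in \eqref{eq:formula1} is thus positive almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm01}]
In \eqref{eq:reduce1}, the terms with $k\le1$ vanish and all the others are positive by Lemma~\ref{lem:pos}.
The term $k=2$ is present because $m\ge3$.
\end{proof}

\section*{Use of AI tools}
This note, including its proofs, was written by an AI language model.
The arguments have not been checked by computer.

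\end{document}
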